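\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
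\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ov}{\overline}

\title[Quasisimple groups with the same vector orbits as a subgroup]
{Quasisimple groups with a proper subgroup having the same vector orbits in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a proper subgroup of a finite group $G$, and let $V$ be a finite $\GF(p)G$-module. Parker and Rodrigues call $(G,H,V)$ immutable when every $G$-orbit on $V$ is an $H$-orbit, and they classify these triples for $G$ quasisimple and $p=2$. We classify them for $G$ quasisimple and every odd prime $p$, with no restriction on $H$ or $V$.
\end{abstract}

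\maketitle

\section{Introduction}

Passing from a linear group to a proper subgroup usually breaks some orbit on vectors into smaller pieces. Parker and Rodrigues \cite{PR} gave a name to the exceptions.

\begin{definition}
Let $H$ be a proper subgroup of a finite group $G$, and let $V$ be a finite $\GF(p)G$-module. The triple $(G,H,V)$ is \emph{immutable} if $vG=vH$ for every $v\in V$.
\end{definition}

This happens for obvious reasons if $G$ centralizes $V$, or if $H$ is transitive on the set $V^\#$ of non-zero vectors. The transitive linear groups are known by work of Huppert and Hering (see \cite[Appendix 1]{LiebeckAffine}). The main theorem of \cite{PR} lists the other immutable triples in which $G$ is quasisimple, $H$ is maximal, $V$ is irreducible and $p=2$. A second theorem there deals with reducible modules in characteristic $2$. In this paper we solve both problems for all the remaining primes.

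The closest earlier results in odd characteristic are due to Liebeck. In \cite{Liebeck} he determines the groups whose orbit sizes on $1$-spaces are those of an orthogonal or unitary group on its natural module. The families (i)--(iv) below belong to that setting. Example (viii) can be seen in his classification of the affine groups of rank $3$ \cite{LiebeckAffine}.

The kernel of a non-trivial module for a quasisimple group is central and lies in every maximal subgroup, so nothing is lost by considering faithful modules. Natural and spin modules are regarded as modules over the prime field, and the three $8$-dimensional modules for $\Spin_8^+(q)$ are identified by triality when only one of them is in use.

\begin{maintheorem}\label{thmA}
Let $p$ be an odd prime, $G$ a quasisimple group, $H$ a maximal subgroup of $G$ and $V$ a faithful irreducible $\GF(p)G$-module. The triple $(G,H,V)$ is immutable precisely when $H$ is transitive on $V^\#$ or one of the following holds, where $q$ is a power of $p$.
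\begin{enumerate}
\item $G\cong\Omega_{2n}^\epsilon(q)$ with $n\ge3$ and $\epsilon1=(-1)^n$, $H$ is the normalizer of $\SU_n(q)$, and $V$ is the natural module for both $G$ and $\SU_n(q)$.
\item $G\cong\Omega_8^+(q)$, $H\cong\Spin_7(q)$, $V$ is the natural module and $V|_H$ is the spin module.
\item $G\cong\Spin_7(q)$, $H$ is the normalizer of $\Spin_6^-(q)\cong\SU_4(q)$ and $V$ is the spin module.
\item $G\cong\Omega_7(q)$, $H\cong\G_2(q)$ and $V$ is the natural module.
\item $p=3$, $G\cong\Sp_6(2)$, $H\cong\G_2(2)$ and $\dim V=7$.
\item $p\in\{3,5\}$, $G\cong2.\Omega_8^+(2)$, $H$ is the double cover $2.\Sp_6(2)$ and $\dim V=8$.
\item $p=3$, $G\cong2.\M_{12}$, $H\cong\SL_2(11)$ and $\dim V=6$.
\item $p=3$, $G\cong2.\Suz$, $H\cong2.\G_2(4)$ and $\dim V=12$.
\end{enumerate}
\end{maintheorem}

The modules in (v) and (vi) are reductions of the lattices $E_7$ and $E_8$; we know of no earlier record of these examples. Case (vii) is a property of the ternary Golay code which may well be known. Table~\ref{tab:orbits} gives the orbit lengths.

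\begin{table}[ht]
\small
\begin{tabular}{ll}
\hline
Case&Orbit lengths on $V^\#$\\
\hline
(i)--(iii)&$(q^n-\epsilon1)(q^{n-1}+\epsilon1)$ once, and $q^{n-1}(q^n-\epsilon1)$ with multiplicity $q-1$\\
(iv)&$q^6-1$ once, and $q^3(q^3\pm1)$ each with multiplicity $(q-1)/2$\\
(v)&$56$, $126$, $576$, $672$, $756$\\
(vi), $p=3$&$240$, $1920$, $2160$, $2240$\\
(vi), $p=5$&$30240$, $48384$ once each, and $240$, $2160$, $6720$, $17280$, $60480$, $69120$ twice each\\
(vii)&$24$, $264$, $440$\\
(viii)&$65520$, $465920$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The orbits in Theorem~\ref{thmA}. In (ii) and (iii), $n=4$ and $\epsilon=+$.}\label{tab:orbits}
\end{table}

The maximality of $H$ can then be removed.

\begin{corollary}\label{cor}
Let $p$ be odd, $G$ be quasisimple, $K<G$, and $V$ be a faithful irreducible $\GF(p)G$-module. The triple $(G,K,V)$ is immutable precisely when $K$ is transitive on $V^\#$ or one of the following holds.
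\begin{enumerate}
\item $G$ and $V$ are as in Theorem~\ref{thmA} (i), (ii) or (iii), and $K$ contains a subgroup $\SU_n(q)$ for which $V$ is the natural module, with $n=4$ in the last two cases.
\item $(G,K,V)$ is one of the triples in Theorem~\ref{thmA} (iv)--(viii).
\end{enumerate}
\end{corollary}

In characteristic $2$ there are infinitely many reducible indecomposable examples \cite{PR}. Our second theorem shows that in odd characteristic one can only add trivial summands.

\begin{maintheorem}\label{thmB}
Let $p$ be odd, $G$ be quasisimple, $H<G$, and $V$ be a $\GF(p)G$-module which is not centralized by $G$. The triple $(G,H,V)$ is immutable precisely when $V=C_V(G)\oplus W$ for an irreducible submodule $W$ such that $(G,H,W)$ is immutable.
\end{maintheorem}

We take our starting point from \cite{PR}: an immutable triple has no regular orbit, and each vector stabilizer gives a factorisation of $G$. Section~\ref{sec:imm} contains the general lemmas, and Section~\ref{sec:fact} states the published results on factorisations and regular orbits that we use. Sections~\ref{sec:alt}, \ref{sec:spor} and \ref{sec:cross} treat the alternating groups, the sporadic groups and the groups of Lie type in cross characteristic. For defining characteristic, in Section~\ref{sec:def}, we show that all vectors fixed by a suitable unipotent radical are high weight vectors, and counting them identifies the module. Theorem~\ref{thmA} and Corollary~\ref{cor} are proved at the end of that section. Theorem~\ref{thmB} is proved in Section~\ref{sec:B}, where a character sum allows us to avoid calculating extension groups.

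No new machine calculation is needed, although several of the results we quote rely on such calculations. Facts about the maximal subgroups, multipliers, characters and small modules of individual groups come from \cite{ATLAS,ABC,HM} and are used without further reference.

\section{Immutability}\label{sec:imm}

We write $G_v$ for the stabilizer of $v$. By a \emph{supplement} to $H$ we mean a proper subgroup $X$ of $G$ with $G=XH$. Conjugates and proper overgroups of supplements are supplements. The first lemma collects observations from \cite[Section 2]{PR}.

\begin{lemma}\label{basic}
The triple $(G,H,V)$ is immutable if and only if $G=G_vH$ for all $v\in V$. In that case the following hold.
\begin{enumerate}
\item Every $H$-invariant subset of $V$ is $G$-invariant. In particular, if $V$ is irreducible, then so is $V|_H$.
\item $(G,H,V^*)$ is immutable, and so is $(G,H,W)$ for every section $W$ of $V$.
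\item If $H<L<G$, then $(G,L,V)$ and $(L,H,V)$ are immutable.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element has equally many fixed vectors in $V$ and $V^*$, so each subgroup has equally many orbits on them. The rest is immediate from the definition.
\end{proof}

\begin{hypothesis}\label{hyp}
The prime $p$ is odd, $G$ is quasisimple, $H$ is maximal in $G$, $V$ is a faithful irreducible $\GF(p)G$-module and $(G,H,V)$ is immutable.
\end{hypothesis}

For $G$ quasisimple and $V$ irreducible, we put $S=\ov G=G/Z(G)$, $\K=\mathrm{End}_G(V)$, $k=|\K|$ and $d=\dim_\K V$. If a Sylow $r$-subgroup $R$ of $G$ has order $r$, we let $n_r$ be the number of its conjugates and put $c_r=\dim_\K C_V(R)$. For $r\ne p$, the number $c_r$ is determined by the Brauer character of $V$.

\begin{lemma}\label{tools}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item If $v\in V^\#$, then $G_v\cap Z(G)=1$ and $\ov{G_v}$ is a supplement to $\ov H$ in $S$. In particular, $|G:H|$ divides $|G_v|$.
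\item Every $p$-subgroup of $G$ fixes a non-zero vector. Every elementary abelian $r$-subgroup has a subgroup of index at most $r$ which fixes a non-zero vector.
\item $|H|$ is even, and $|N_G(G_v):G_v|$ is even for some $v\in V^\#$.
\item Suppose that $|G|_r=r$. If $c_r=0$ or $k^{d-c_r}>n_r$, then $r$ divides $|H|$.
\item Suppose that $X\le G$ has $N$ conjugates and that each non-zero vector is fixed by exactly one of them. Put $c=|C_V(X)|$. Then $|V|=c^m$ and $N=1+c+\dots+c^{m-1}$ for some $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{basic}, since $G$ is perfect and non-trivial central elements fix no non-zero vector. The first claim in (ii) is standard, and the second holds because an abelian group induces a cyclic group on an irreducible submodule.

An involution of $G$ negates some $v\ne0$, and so lies in $N_G(G_v)\setminus G_v$. Hence $|N_G(G_v):G_v|$ and $|vH|=|G:G_v|$ are even, which is (iii). In (iv), if $r$ does not divide $|H|$, then it divides every $|G_v|$, so $V$ is a union of $n_r$ subspaces of order $k^{c_r}$. In (v) we have $|V|-1=N(c-1)$. As $c$ and $|V|$ are powers of $p$, this forces $|V|$ to be a power of $c$.
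\end{proof}

The next lemma is used for Theorem~\ref{thmB}. It shows that an extension of $V/W$ by $W$ gives nearly the same factorisations as the direct sum $V/W\oplus W^*$.

\begin{lemma}\label{fourier}
Let $(G,H,V)$ be immutable and $W$ be a submodule of $V$. Let $u=v+W\in V/W$, $f\in W^*$ and $K=G_u\cap G_f$. Then
\[\theta_{u,f}:K\to\GF(p),\qquad g\mapsto f(vg-v),\]
is a homomorphism which does not depend on the choice of $v\in u$. If it vanishes on $H\cap K$, then $G=KH$. In particular, $G=KH$ whenever $K=O^p(K)$.
\end{lemma}

\begin{proof}
The first claim follows from the $K$-invariance of $f$ and the identity $vgh-v=(vg-v)h+(vh-v)$. Let $\zeta\in\mathbb C$ be a primitive $p$th root of unity. Define $\phi:V\to\mathbb C$ by $\phi(v+w)=\zeta^{f(w)}$ for $w\in W$, and $\phi=0$ outside $u$. Let $G$ act on functions by $(\phi g)(x)=\phi(xg^{-1})$.

The function $\phi g$ has support $ug$, and translation by $w\in W$ multiplies it by $\zeta^{(fg)(w)}$. Hence functions $\phi g$ with $g$ taken from distinct right cosets of $K$ are linearly independent. For $g\in K$ we have $\phi g=\zeta^{-\theta_{u,f}(g)}\phi$. So $G$ permutes the independent lines $\mathbb C\phi g$ as it permutes the cosets $Kg$.

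Suppose that $\theta_{u,f}$ vanishes on $H\cap K$, and let $\psi$ be the sum of the $\phi h$ over a right transversal to $H\cap K$ in $H$. Then $\psi$ is constant on $H$-orbits, so it is $G$-invariant. Its non-zero components correspond to the cosets contained in $KH$. Therefore $KH=G$.
\end{proof}

\section{Factorisations and regular orbits}\label{sec:fact}

We name subgroups of classical groups as in \cite{LPS}. Thus $P_j$ is the maximal parabolic subgroup obtained by deleting node $j$, and $N_i$ is the stabilizer of a non-degenerate $i$-space. For $N_2^-$ this space has minus type, and for $N_1^-$ its orthogonal complement has minus type. The next two propositions are extracted from \cite[Theorems A, B and C]{LPS}; for the first, see also \cite{GGP}. We regard ${}^2\G_2(3)'\cong\PSL_2(8)$ as defined in characteristic $2$ only.

\begin{proposition}\label{parfact}
Let $S$ be a simple group of Lie type over $\GF(q)$ with $q$ odd.
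\begin{enumerate}
\item If $S=AP_j$ with $A$ maximal in $S$, then $(S,A,j)$ appears in Table~\ref{tab:par}.
\item Let $S=\PSU_n(q)$ with $n\ge3$. If $K\le\mathrm{P}\Gamma\mathrm U_n(q)$ is transitive on isotropic points and does not contain $S$, then $S$ is $\PSU_3(3)$, $\PSU_3(5)$ or $\PSU_4(3)$, and $K\cap S$ lies in $\PSL_2(7)$, $\Alt(7)$ or $\PSL_3(4)$ respectively.
\end{enumerate}
\end{proposition}

\begin{table}[ht]
\small
\begin{tabular}{lll}
\hline
$S$&$A$&$j$\\
\hline
$\PSL_2(q)$&$\Dih(q+1)$, $\Alt(4)$, $\Sym(4)$, $\Alt(5)$&$1$\\
$\PSL_n(q)$, $n\ge3$&type $\GL_{n/b}(q^b)$, type $\Sp_n(q)$&$1,n-1$\\
$\PSp_{2n}(q)$, $n\ge2$&type $\Sp_{2n/b}(q^b)$&$1$\\
$\PSp_4(3)$&$2^4{:}\Alt(5)$&$1,2$\\
$\PSp_6(3)$&$\PSL_2(13)$&$1$\\
$\PSU_{2n}(q)$, $n\ge2$&$N_1$&$n$\\
$\PSU_3(3)$, $\PSU_3(5)$, $\PSU_4(3)$&$\PSL_2(7)$, $\Alt(7)$, $\PSL_3(4)$ respectively&$1$\\
$\Omega_{2n+1}(q)$, $n\ge3$&$N_1^-$&$n$\\
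$\Omega_7(q)$&$\G_2(q)$&$1$\\
$\Omega_7(3)$&$\Sym(9)$, $\Sp_6(2)$, $2^6{:}\Alt(7)$&$3$\\
$\POm^\epsilon_{2n}(q)$, $n\ge5$, $\epsilon1=(-1)^n$&type $\GU_n(q)$&$1$\\
$\POm^+_{2n}(q)$, $n\ge5$&$N_1$, $N_2^-$&$n-1,n$\\
$\POm_8^+(q)$&images of $N_1$ and $N_2^-$ under $\mathrm{Aut}(S)$&$1,3,4$\\
$\POm_8^+(3)$&$\Omega_8^+(2)$, $2^6{:}\Alt(8)$&$1,3,4$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Candidates for $S=AP_j$. Here $b$ is a prime dividing $n$.}\label{tab:par}
\end{table}

\begin{proposition}\label{smallfact}
\begin{enumerate}
\item None of $\PSL_3(4)$, $\PSU_5(2)$, ${}^2\mathrm B_2(8)$, $\mathrm{McL}$, $\Co_2$ and $\Co_3$ is a product of two proper subgroups.
\item For $S$ in Table~\ref{tab:small}, every factorisation $S=AB$ into maximal subgroups is listed there, up to interchanging $A$ and $B$. Every such factorisation of $\PSU_6(2)$ has a factor $\PSU_5(2)$.
\item Both pairs listed for $\Suz$ are factorisations. The group $\Omega_8^+(2)$ is the product of any two non-conjugate subgroups $\Sp_6(2)$, and $\Sp_6(2)=\G_2(2)\,\Sym(8)$.
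\end{enumerate}
\end{proposition}

\begin{table}[ht]
\small
\begin{tabular}{lll}
\hline
$S$&$A$&$B$\\
\hline
$\PSU_3(3)$&$P_1$&$\PSL_2(7)$\\
$\PSU_3(5)$&$P_1$&$\Alt(7)$\\
$\PSp_4(3)$&$P_1$&$\Sym(6)$, $2^4{:}\Alt(5)$\\
&$P_2$&$2^4{:}\Alt(5)$\\
$\PSp_6(3)$&$P_1$&$\PSL_2(27){:}3$, $\PSL_2(13)$\\
$\G_2(4)$&$\J_2$&$\PSU_3(4){:}2$\\
$\J_2$&$\PSU_3(3)$&$\Alt(5)\times\Dih(10)$\\
$\Suz$&$\G_2(4)$&$\PSU_5(2)$, $3^5{:}\M_{11}$\\
$\Co_1$&$\Co_2$, $\Co_3$&$3.\Suz{:}2$, $(\Alt(4)\times\G_2(4)){:}2$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Maximal factorisations of some small groups.}\label{tab:small}
\end{table}

By Lemma~\ref{tools}(i), Hypothesis~\ref{hyp} rules out a regular orbit. The following proposition is what we need from \cite[Theorem 1.1]{FOS}, \cite[Theorem 1.1]{FMOW} and \cite[Corollary 1.2]{Lee}, together with \cite{Goodwin,KP} when $p$ does not divide $|G|$.

\begin{proposition}\label{regular}
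Let $p$ be odd, $G$ be quasisimple, and $V$ be a faithful irreducible $\GF(p)G$-module with no regular orbit. Suppose that $S$ is not isomorphic to a group of Lie type in characteristic $p$. Then one of the following holds.
\begin{enumerate}
\item $G\cong\Alt(n)$ and $V$ is the fully deleted permutation module.
\item $S$ is $\PSL_2(r)$ with $r\in\{5,7,11,13\}$, $\PSU_3(3)$, $\J_2$, or a group in Proposition~\ref{smallfact}(i).
\item $(G,d,k)$ appears in Table~\ref{tab:reg}. The modules listed for $2.\Alt(n)$ are basic spin modules, and the $10$-dimensional modules for $\M_{11}$ and $\M_{12}$ are fully deleted permutation modules for actions of degree $11$ and $12$.
\end{enumerate}
\end{proposition}

\begin{table}[ht]
\small
\begin{tabular}{ll|ll}
\hline
$G$&$(d,k)$&$G$&$(d,k)$\\
\hline
$2.\Alt(6)$&$(4,5)$&$6.\Suz$&$(12,7)$, $(12,13)$\\
$2.\Alt(7)$&$(4,7)$, $(4,9)$, $(4,11)$&$2.\Co_1$&$(24,3)$, $(24,5)$, $(24,7)$\\
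$3.\Alt(7)$&$(3,25)$, $(6,7)$&$\Sp_4(3)$&$(4,7)$, $(4,13)$\\
$2.\Alt(8)$&$(8,3)$&$\PSp_4(3)$&$(5,7)$, $(6,5)$, $(6,7)$\\
$2.\Alt(9)$&$(8,3)$, $(8,5)$&$6_1.\PSU_4(3)$&$(6,k)$, $k\ge7$\\
$2.\Alt(10)$&$(8,5)$, $(16,3)$&$\PSU_6(2)$&$(21,3)$\\
$2.\Alt(11)$, $2.\Alt(12)$&$(16,3)$&$\Sp_6(3)$&$(14,7)$\\
$\M_{11}$&$(5,3)$, $(10,3)$&$2.\G_2(4)$&$(12,3)$, $(12,5)$\\
$\M_{12}$&$(10,3)$&$\Sp_6(2)$&$(7,p)$, $(14,3)$\\
$2.\M_{12}$&$(6,3)$, $(10,3)$&$2.\Sp_6(2)$&$(8,p)$\\
$2.\Suz$&$(12,3)$&$2.\Omega_8^+(2)$&$(8,p)$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Candidates for modules with no regular orbit.}\label{tab:reg}
\end{table}

\section{Alternating groups}\label{sec:alt}

The fully deleted permutation module consists of the vectors in $\langle e_1,\dots,e_n\rangle$ with coordinate sum zero, taken modulo the constant vectors when $p$ divides $n$. For $2\le j\le n/2$, let $v_j$ be the image in this module of
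\[e_1+\dots+e_j-e_{j+1}-\dots-e_{2j}.\]
A permutation can add a non-zero constant to this vector only if all elements of $\GF(p)$ occur equally often as coordinates. So, if $n\ne3j$, the stabilizer of $v_j$ is the stabilizer of an ordered pair of disjoint $j$-sets.

\begin{lemma}\label{deleted}
Assume Hypothesis~\ref{hyp} with $G\cong\Alt(n)$. Then $V$ is not the fully deleted permutation module.
\end{lemma}

\begin{proof}
Otherwise, take $j=\lfloor n/2\rfloor$. As $G=G_{v_j}H$, the group $H$ is transitive on $j$-sets, and hence on the subsets of each size \cite{LW}. By \cite{BP}, the only proper subgroups of alternating groups with this property are $\PSL_2(8)$ and $\mathrm P\Gamma\mathrm L_2(8)$, with $n=9$. But then $|v_4G|=630$ does not divide $|H|$.
\end{proof}

\begin{proposition}\label{alt}
Assume Hypothesis~\ref{hyp} with $S\cong\Alt(n)$. Then $n=5$ or $(n,p)=(6,3)$.
\end{proposition}

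\begin{proof}
Suppose not. By Lemma~\ref{deleted}, $(G,d,k)$ is in Table~\ref{tab:reg}. In $2.\Alt(6)$ the only involution is central, so the stabilizers of non-zero vectors have odd order. This forces $|G:H|=15$, but no subgroup of odd order has order divisible by $15$.

Let $n=7$, so that $n_5=126$ and $n_7=120$. For $r\in\{5,7\}$, two suitable Sylow $r$-subgroups generate $G$, and so $c_r\le d/2$. If $d=4$, then $c_5=0$ and $c_7=1$; for $p=7$ the latter holds because $V$ restricts to $\SL_2(7)$ as the symmetric cube of the natural module. Thus $k^{d-c_r}\ge7^3$ in every case, and $35$ divides $|H|$ by Lemma~\ref{tools}(iv). There is no such maximal subgroup.

Let $n\ge8$. Restriction to $2.\Alt(7)$ gives $c_7=d/4$, and $c_5=0$ if $p=3$. If $(n,p)=(9,5)$, then $V$ is the reduction of the $E_8$ lattice. An element of order $5$ makes this lattice a free $\mathbb Z[e^{2\pi i/5}]$-module of rank $2$, so $c_5=2$. Put $r=5$ if $n\le9$ and $r=7$ otherwise. Since $n_r=\binom nr(r-2)!$, Lemma~\ref{tools}(iv) shows that $r$ divides $|H|$. The closest case is $5^6>14400$, for $n=10$.

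As $n/2<r\le n-3$, Jordan's theorem shows that a proper subgroup of $\Alt(n)$ containing an $r$-cycle is intransitive. So $\ov H$ is intransitive. Hence, for every $v\in V^\#$, the group $\ov{G_v}$ is transitive on $j$-sets for some $0<j<n$, and is therefore transitive on points. Thus $G_v$ has no element of order $r$, which means that $c_r=0$. This leaves $p=3$ and $n\in\{8,9\}$.

If $n=8$, choose $v\ne0$ fixed by a Sylow $3$-subgroup. The $3$-cycles in the transitive group $\ov{G_v}$ generate $\Alt(4)\times\Alt(4)$ or $\Alt(8)$. So $\ov{G_v}$ contains a double transposition. Its preimages square to the central involution, contrary to Lemma~\ref{tools}(i).

If $n=9$, let $R$ have order $7$. For $v\in C_V(R)^\#$, the group $\ov{G_v}$ is transitive and contains a $7$-cycle, so it is $\PSL_2(8)$ or $\mathrm P\Gamma\mathrm L_2(8)$. Now $G$ has $240$ subgroups $\PSL_2(8)$, and $R$ lies in $240\cdot36/4320=2$ of them. A vector space is not the union of two proper subspaces, so one of these two groups centralizes the $2$-space $C_V(R)$. This is impossible, as $\PSL_2(8)$ has no non-trivial module of dimension less than $7$ in odd characteristic.
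\end{proof}

\section{Sporadic simple groups}\label{sec:spor}

\begin{lemma}\label{sporex}
The triples in Theorem~\ref{thmA} (vii) and (viii) are immutable.
\end{lemma}

\begin{proof}
In (vii) we may assume, by duality, that $V$ is the extended ternary Golay code. It has $264$, $440$ and $24$ words of weights $6$, $9$ and $12$, so $G$ has at least three orbits on $V^\#$. Elements of even order in $H\cong\SL_2(11)$ fix no non-zero vector. There are $110$, $264$ and $120$ elements of orders $3$, $5$ and $11$, and their fixed spaces have dimensions $2$, $2$ and $1$. For order $3$ this is because $V|_H$ has defect zero and so is projective. Hence the number of $H$-orbits on $V^\#$ is
\[(728+110\cdot8+264\cdot8+120\cdot2)/1320=3.\]

In (viii), $\Suz$ has two orbits on $1$-spaces, with stabilizers $\PSU_5(2)$ and $3^5{:}\M_{11}$ \cite{LiebeckAffine}. By Proposition~\ref{smallfact}(iii), $H$ is transitive on each of them. As $-1\in H$, the claim follows.
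\end{proof}

\begin{proposition}\label{spor}
If Hypothesis~\ref{hyp} holds with $S$ sporadic, then Theorem~\ref{thmA} (vii) or (viii) holds.
\end{proposition}

\begin{proof}
By Propositions~\ref{smallfact} and~\ref{regular}, $S$ is $\M_{11}$, $\M_{12}$, $\J_2$, $\Suz$ or $\Co_1$.

Suppose that $G$ is $\M_{11}$ or $\M_{12}$. If $d=10$, then $|v_2G|$ is $1980$ or $2970$ respectively, and this does not divide the order of any maximal subgroup. If $d=5$, then $V$ or $V^*$ has an orbit of length $22$. So $H\cong\PSL_2(11)$, but this group has no subgroup of index $22$.

Suppose that $G\cong2.\M_{12}$. There is an orbit of length $264$ if $d=6$, and $c_{11}=0$ if $d=10$. So $11$ divides $|H|$, and $H$ is $2\times\M_{11}$ or $\SL_2(11)$. The only faithful irreducible modules of dimension $d$ are $V$ and $V^*$, so $(G,H^\alpha,V)$ is immutable for every $\alpha\in\mathrm{Aut}(G)$. If $H\cong2\times\M_{11}$, then every vector stabilizer is therefore transitive in both actions of degree $12$. However, a maximal subgroup containing a Sylow $3$-subgroup stabilizes a $3$-set in one of these actions, contrary to Lemma~\ref{tools}(ii). Thus $H\cong\SL_2(11)$, which has index $144$.

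If $d=6$, we have (vii). If $d=10$, then $c_5=2$, so for some $v\ne0$ the order of $G_v$ is divisible by $720$. Then $G_v$ contains a subgroup $\Alt(6)$ of some $\M_{11}$. On the elements of orders $1$, $2$, $4$ and $5$ of this subgroup, the Brauer character has values $10$, $-2$, $0$ and $0$. Its constituents thus have degrees $3$, $3$ and $4$, so it cannot fix $v$.

Suppose that $S\cong\J_2$. By Lemma~\ref{tools}(ii), an element of order $5$ fixes a non-zero vector. Table~\ref{tab:small} then shows that $\ov H\cong\PSU_3(3)$ and that every $\ov{G_v}$ with $v\ne0$ lies in a subgroup $\Alt(5)\times\Dih(10)$. Let $x\in G$ have order $3$, with $|C_S(\ov x)|=36$. Then $x$ is non-central in an extraspecial group of order $27$, so it fixes a non-zero vector of the faithful module $V$. It follows that $\ov x$ commutes with an element of order $5$, a contradiction.

Suppose that $S\cong\Suz$. We have $c_r=0$ for $r\in\{7,13\}\setminus\{p\}$, so Lemma~\ref{tools}(iv) and Table~\ref{tab:small} give $\ov H\cong\G_2(4)$. The supplements to $\ov H$ have order prime to $7$ and $13$. Hence $p=3$ by Lemma~\ref{tools}(ii), and (viii) holds.

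Finally, if $G\cong2.\Co_1$, then $V$ is the reduction of the Leech lattice, and $2^{11}{:}\M_{23}$ fixes a non-zero vector. By its order, the only factor in Table~\ref{tab:small} which could contain this group is $\Co_2$. The index would be $2025$, whereas the least degree of a non-trivial action of $\Co_2$ is $2300$.
\end{proof}

\section{Groups of Lie type in cross characteristic}\label{sec:cross}

The first two lemmas hold for all odd $p$ and will be used again in Section~\ref{sec:def}.

\begin{lemma}\label{U3}
If Hypothesis~\ref{hyp} holds, then $S$ is not $\PSU_3(q)$ with $q\in\{3,5\}$.
\end{lemma}

\begin{proof}
Suppose it is, and let $v\in V^\#$. If $\ov H=P_1$, then $\ov{G_v}$ is a subgroup of $\PSL_2(7)$ or $\Alt(7)$ of order divisible by $q^3+1$, so it is the whole of that maximal subgroup. As $|Z(G)|$ is odd, this contradicts Lemma~\ref{tools}(iii).

Hence $|G:H|$ is $36$ or $50$, and $G_v$ is a subgroup of a Borel subgroup with order divisible by $q^2$. So $G_v$ contains exactly one of the $q^3+1$ centres $X$ of Sylow $q$-subgroups. Lemma~\ref{tools}(v) gives $|C_V(X)|=q^3$ and $|V|=q^6$. The only irreducible module of this order is the natural module, for which $|C_V(X)|=q^4$.
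\end{proof}

\begin{lemma}\label{forty}
Assume Hypothesis~\ref{hyp} with $S\cong\PSp_4(3)$ and $|H|$ divisible by $5$. If $X$ is the centre of a Sylow $3$-subgroup of $G$, then $|V:C_V(X)|\le40$.
\end{lemma}

\begin{proof}
The group $X$ has order $3$ and has $40$ conjugates, so it is enough to show that every supplement to $H$ contains one of them. If $\ov H\cong2^4{:}\Alt(5)$, then a supplement contains a subgroup of order $27$. This is normal in a Sylow $3$-subgroup and so contains its centre. If $\ov H\cong\Sym(6)$, then a supplement to $\ov H$ lies in $P_1=3^{1+2}{:}\SL_2(3)$ and has order divisible by $36$. It therefore meets $3^{1+2}$ non-trivially and contains an element of order $4$, which acts irreducibly on $3^{1+2}/Z(3^{1+2})$. So it contains $Z(3^{1+2})$.
\end{proof}

For a root system $\Psi$, let $\W(\Psi)$ be its Weyl group and $\W^+(\Psi)$ be the rotation subgroup. We have $\W^+(E_6)\cong\PSp_4(3)$, $\W^+(E_7)\cong\Sp_6(2)$ and $\W^+(E_8)\cong2.\Omega_8^+(2)$. Their modules of dimensions $6$, $7$ and $8$ in Table~\ref{tab:reg} are the reductions $\Lambda/p\Lambda$ of the weight lattices. We recall the standard description of the stabilizers.

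\begin{lemma}\label{alcove}
Let $p$ be odd and $n\in\{6,7,8\}$, with $(n,p)\ne(6,3)$. Let $a_0=1,a_1,\dots,a_n$ be the marks of the extended Dynkin diagram of $E_n$. Up to conjugacy, the vector stabilizers of $\W(E_n)$ on $\Lambda/p\Lambda$ are the groups $\W(\Psi)$ obtained as follows: choose integers $m_i\ge0$ with $\sum a_im_i=p$, and let $\Psi$ have as its base the nodes with $m_i=0$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the root lattice. For $\lambda\in\Lambda$ and $w\in\W(E_n)$ we have $\lambda w-\lambda\in\Lambda_0$, and $\Lambda_0\cap p\Lambda=p\Lambda_0$. So the stabilizer of $\lambda+p\Lambda$ is the image of the stabilizer of $\lambda$ in the affine Weyl group $p\Lambda_0\rtimes\W(E_n)$. We may take $\lambda$ in the closed fundamental alcove, whose weights are the $\sum_{i\ge1}m_i\omega_i$. The stabilizer is then generated by the reflections in the walls through $\lambda$ \cite[V.3.3 and VI.2]{Bourbaki}.
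\end{proof}

In three cases we need the full list of types $\Psi$ for the orbits of non-zero vectors:
\begin{equation}\label{types}
\begin{array}{ll}
E_7,\ p=3:&E_6,\ D_6,\ A_6,\ A_5A_2,\ D_5A_1;\\
E_8,\ p=3:&E_7,\ A_8,\ D_7,\ E_6A_2;\\
E_8,\ p=5:&D_6,\ A_4A_4,\ \text{and twice each }E_7,\ D_7,\ E_6A_1,\ A_7,\ D_5A_2,\ A_6A_1.
\end{array}
\end{equation}
The indices of the groups $\W(\Psi)$ are the lengths in Table~\ref{tab:orbits}. They sum to $3^7-1$, $3^8-1$ and $5^8-1$.

The group $\Omega_8^+(2)$ has three classes of subgroups $\Sp_6(2)$, one of which contains the image of $\W^+(E_7)$. Let $H_0$ be the preimage in $\W^+(E_8)$ of a member of either of the other two classes. Then $H_0\cong2.\Sp_6(2)$ has index $120$.

\begin{lemma}\label{weylex}
If a subsystem $\Psi$ of $E_8$ contains $A_5$ or $A_4A_1$, then $\W^+(\Psi)$ is transitive on the cosets of $H_0$. Consequently the triples in Theorem~\ref{thmA} (v) and (vi) are immutable.
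\end{lemma}

\begin{proof}
The subsystems of type $A_5$ form one orbit under $\W(E_8)$, as do those of type $A_4A_1$. Each is preserved by a reflection, so the same is true for $\W^+(E_8)$. It therefore suffices to treat one subsystem of each type, and we choose them inside $A_7\subset E_7$.

By Proposition~\ref{smallfact}(iii), $\W^+(E_7)$ is transitive on the $120$ cosets. Its point stabilizer is then $\G_2(2)$, so its subgroup $\Sym(8)$ containing $\W^+(A_7)=\Alt(8)$ is also transitive. The point stabilizer in $\Sym(8)$ has order $336$, so it is $\PGL_2(7)$ acting on the projective line. This contains odd permutations, so $\Alt(8)$ is transitive, with point stabilizer $\PSL_2(7)$.

In $\Alt(8)$, the subgroup $\W^+(A_5)$ is the stabilizer of an ordered pair of points, and $\W^+(A_4A_1)$ is the stabilizer of a point together with a disjoint $2$-set. The group $\PSL_2(7)$ is transitive on the objects of each kind, because $7{:}3$ is transitive on seven points and on their $21$ pairs. Hence both subgroups supplement $\PSL_2(7)$ in $\Alt(8)$, which proves the first claim.

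Every system in \eqref{types} contains $A_5$ or $A_4A_1$. Lemma~\ref{basic} now gives (vi), and restricting the action on cosets to $\W^+(E_7)$ gives (v).
\end{proof}

\begin{lemma}\label{weyl}
If Hypothesis~\ref{hyp} holds with $S\cong\Sp_6(2)$ or $\Omega_8^+(2)$, then Theorem~\ref{thmA} (v) or (vi) holds.
\end{lemma}

\begin{proof}
We go through Table~\ref{tab:reg}. First let $G=\W^+(E_8)$. Its maximal subgroups have indices $120$, $135$, $960$, $1120$, $1575$, $11200$ and $12096$. If $p\ge5$, then putting $m_0=p-4$ in Lemma~\ref{alcove} gives stabilizers of types $A_6A_1$ and $D_5A_2$. Their orders in $G$ have greatest common divisor $720$. If $p=3$, the orders for $A_8$, $D_7$ and $E_6A_2$ have greatest common divisor $2880$. So either $|G:H|=120$, or $p=3$ and $|G:H|=960$. In the latter case $H$ would meet $\W^+(A_8)\cong\Alt(9)$ in a subgroup of order $189$, and there is none. Since $H$ is irreducible, we may therefore take $H=H_0$. If $p\ge7$, then $m_0=p-6$ gives a stabilizer of type $D_4A_2$, whose order is prime to $5$. Hence $p\le5$ and (vi) holds.

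If $G\cong2.\Sp_6(2)$, we may take $G=H_0$ and $V=\Lambda/p\Lambda$. By Lemma~\ref{weylex}, the two greatest common divisors above become $720/120=6$ and $2880/120=24$. But $|G:H|\ge28$.

Let $G=\W^+(E_7)$ and $d=7$. If $p=3$, the orbit lengths have least common multiple $12096=|\G_2(2)|$, and (v) follows. If $p\ge5$, there are stabilizers of types $A_3A_2A_1$ and $D_5A_1$, of orders $144$ and $1920$. Then $|G:H|$ divides $48$, which is impossible.

Finally let $(d,k)=(14,3)$. Here $c_5=c_7=2$ and $3^{12}>|G|/5$. So $35$ divides $|H|$, and $H\cong\Sym(8)$. This group has no irreducible module of dimension $14$ over $\GF(3)$.
\end{proof}

\begin{proposition}\label{cross}
Assume Hypothesis~\ref{hyp}. If $S$ is of Lie type, but is not isomorphic to a group of Lie type in characteristic $p$, then Theorem~\ref{thmA} (v) or (vi) holds.
\end{proposition}

\begin{proof}
We eliminate the groups in Proposition~\ref{regular} which are not covered by Propositions~\ref{smallfact}(i) and~\ref{alt} or by Lemmas~\ref{U3} and~\ref{weyl}.

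Let $S\cong\PSL_2(r)$ with $r\in\{5,7,11,13\}$. If $r$ does not divide $|H|$, then each non-zero vector is fixed by exactly one of the $r+1$ Sylow $r$-subgroups, and Lemma~\ref{tools}(v) gives $p=r$. So $H$ is a Borel subgroup, and $r+1$ divides every $|G_v|$. Since the involution of $\SL_2(r)$ is central, $G$ is simple. As $|H|$ is even, $r$ is $5$ or $13$. Now every proper subgroup of order divisible by $r+1$ is maximal, contrary to Lemma~\ref{tools}(iii).

Let $S\cong\PSp_4(3)$. If $p\ge7$, then $c_5=d-4$ and $k^4>1296=n_5$. If $p=5$, then Lemma~\ref{alcove} gives a stabilizer of type $A_2A_2A_1$. Either way $5$ divides $|H|$. The subgroup $X$ in Lemma~\ref{forty} is the centre of an extraspecial group of order $27$, so $|V:C_V(X)|\ge p^3>40$, a contradiction.

Let $S\cong\PSU_4(3)$ and $d=6$. Let $E$ be the preimage in $G$ of $O_3(P_2)$, where $P_2=3^4{:}\Alt(6)$. As $\Alt(6)$ is irreducible on $3^4$ and $d<9$, the group $E$ is abelian. Its weight spaces on $V$ are permuted non-trivially by $\Alt(6)$, so there are six of them, each of dimension $1$. The stabilizer $3^4{:}\Alt(5)$ of one of them is perfect, so it lies in some $\ov{G_v}$ with $v\ne0$. By its order, its maximal overgroups are conjugate to $P_2$. Table~\ref{tab:par} now gives $\ov H=N_1$, of index $540$.

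It follows that, for every $v\ne0$, either $\ov{G_v}$ is one of the $252$ maximal subgroups $\PSp_4(3)$ or it lies in one of the $112$ conjugates of $P_2$. A group of the first kind centralizes at most a $1$-space, since its non-trivial modules have dimension at least $5$. A subgroup of $P_2$ of order divisible by $540$ meets $O_3(P_2)$ non-trivially, and so contains it, because elements of order $5$ act irreducibly on $O_3(P_2)$. In that case $v$ spans one of the six weight spaces. Hence $V$ has at most $252+6\cdot112$ subspaces of dimension $1$ over $\K$, which is false for $k\ge7$.

Let $G\cong\PSU_6(2)$. The group $\PSU_5(2)$ has no irreducible module of dimension $21$ over $\GF(3)$, so it is not $H$. By Proposition~\ref{smallfact}(ii), every supplement to $H$ then lies in a subgroup $\PSU_5(2)$. This has index divisible by $3$, contrary to Lemma~\ref{tools}(ii).

Let $G\cong\Sp_6(3)$, so that $p=7$. Since $7$ does not divide $|P_1|$, Lemma~\ref{tools}(ii) and Table~\ref{tab:small} give $\ov H=P_1$. So the order of a supplement has $3$-part at most $3^4$. But $G$ has an elementary abelian subgroup of order $3^6$, again contrary to Lemma~\ref{tools}(ii).

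Finally, if $G\cong2.\G_2(4)$, then $c_7=c_{13}=0$. So $91$ divides $|H|$, contrary to Table~\ref{tab:small}.
\end{proof}

\section{Groups of Lie type in characteristic $p$}\label{sec:def}

We first record the classical examples.

\begin{lemma}\label{classex}
The triples in Theorem~\ref{thmA} (i)--(iv) and in Corollary~\ref{cor}(i) are immutable.
\end{lemma}

\begin{proof}
By Witt's lemma, for $n\ge3$ the group $\SU_n(q)$ is transitive on the non-zero vectors of each norm, so it has $q$ orbits on $V^\#$. Any overgroup preserving a non-degenerate quadratic form over $\GF(q)$ has at least $q$ orbits, and so has the same ones. This applies to $\SU_n(q)<\Omega_{2n}^\epsilon(q)$ and to $\SU_4(q)<\Spin_7(q)<\Omega_8^+(q)$. Similarly, $\G_2(q)$ is transitive on the non-zero vectors of each norm in its $7$-dimensional module, with stabilizers $[q^5]{:}\SL_2(q)$, $\SL_3(q)$ and $\SU_3(q)$; see \cite[Section 4.3]{Wilson}.
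\end{proof}

Until the end of the proof of Proposition~\ref{defining}, assume Hypothesis~\ref{hyp} with $S$ of Lie type over $\GF(q)$, where $q$ is a power of $p$. As $O_p(G)=1$, the group $G$ is a quotient of the universal group. Fix a Sylow $p$-subgroup $T$ and put $B=N_G(T)$. By \emph{nodes} we mean nodes of the diagram of the $BN$-pair.

We use the following facts from \cite[Section 2.8]{GLS3} and \cite{Smith}. The $\K G$-module $V$ is determined by a non-zero $q$-restricted high weight $\lambda$. The space $C_V(T)$ has dimension $1$ over $\K$, and its stabilizer $P_\lambda$ is the parabolic subgroup obtained by deleting the set $J$ of nodes on which $\lambda$ is supported. For a parabolic subgroup $P\ge B$, the space $C_V(O_p(P))$ is the irreducible module for the Levi factor whose high weight is the restriction of $\lambda$.

Since $P_\lambda$ contains a vector stabilizer, it is a supplement to $H$. Thus $(S,\ov H)$ is in Table~\ref{tab:par}. We start with the small cases.

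\begin{lemma}\label{smallrank}
The group $S$ is not $\PSL_3(q)$ or $\PSU_3(q)$. If $S\cong\PSL_2(q)$, or if $S\cong\PSp_4(3)$ and $\ov H\cong2^4{:}\Alt(5)$, then $V$ is the natural module for $\SL_2(q)$ or $\Sp_4(3)$ respectively.
\end{lemma}

\begin{proof}
For $\PSL_3(q)$, the subgroup in Table~\ref{tab:par} gives $|H|$ odd. For $\PSU_3(q)$, apply Lemma~\ref{U3}.

Let $S\cong\PSL_2(q)$. If $p$ does not divide $|H|$, then each non-zero vector is fixed by exactly one Sylow $p$-subgroup. Lemma~\ref{tools}(v) gives $k=q$ and $d=2$, as required. Otherwise, since $q+1$ divides $|\ov H|$, we have $q=9$ and $\ov H\cong\Alt(5)$. All stabilizers then have even order, so $G\cong\Alt(6)$. As $V|_H$ is irreducible, $|V|$ is $3^4$ or $3^6$. The first case is excluded by Lemma~\ref{deleted}. In the second, $V$ is the natural module for $\Omega_3(9)$, which has an orbit of length $90>|H|$.

In the remaining case, the subgroup $X$ of Lemma~\ref{forty} is a transvection subgroup, and $C_V(X)$ has codimension at most $3$. Four conjugates of $X$ generate $G$, so $d\le12$ and hence $d\in\{4,5,10\}$. If $d=10$, then $V$ is the symmetric square of the natural module and $C_V(X)$ has codimension $4$. If $d=5$, there is an orbit of length $90$, which does not divide $|H|$. So $d=4$.
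\end{proof}

Overgroups of unipotent radicals have been studied in general by Timmesfeld \cite{Timmesfeld}. We give a short proof of the statement we need.

\begin{lemma}\label{overgroup}
Let $P_0$ be a proper parabolic subgroup, and suppose that $O_p(P_0)\le X<G$. Then there are parabolic subgroups $P\le P_0$ and $N<G$ such that $\langle P,X\rangle\le N$ and $\langle O_p(P)^N\rangle\le X$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of parabolic subgroups $R$ with $O_p(R)\le X$. Put $Y=\langle O_p(R)\mid R\in\mathcal P\rangle$ and $N=N_G(Y)$. Then $Y\le X\le N$, and $N<G$ because $Y$ is proper and not central. Choose a minimal member $P$ of $\mathcal P$ contained in $P_0$.

For $R\in\mathcal P$, the group $(P\cap R)O_p(P)$ is parabolic, with unipotent radical $(P\cap O_p(R))O_p(P)$ \cite[Section 2.8]{Carter}. It therefore belongs to $\mathcal P$, and so equals $P$. Hence every $P$-conjugate of $O_p(R)$ is an $O_p(P)$-conjugate, and lies in $Y$. Thus $P\le N$, so $N$ is parabolic, and $\langle O_p(P)^N\rangle\le Y\le X$.
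\end{proof}

Now exclude the cases of Lemma~\ref{smallrank}, and let $I$ be the set of nodes $j$ for which $P_j$ supplements $H$. Then $J\subseteq I$. By Table~\ref{tab:par}, $I$ consists of at most three pairwise non-adjacent end nodes, and some node lies outside $I$.

\begin{lemma}\label{count}
Let $P_0\ge B$ be a proper parabolic subgroup which does not supplement $H$, and put $e=\dim_\K C_V(O_p(P_0))$. Then
\[|P_0:P_0\cap P_\lambda|=1+k+\dots+k^{e-1}.\]
\end{lemma}

\begin{proof}
Let $0\ne v\in C_V(O_p(P_0))$, and apply Lemma~\ref{overgroup} with $X=G_v$. Then $N$ supplements $H$ and $P$ does not, so $P<N$ and $O_p(P)>O_p(N)$. The diagram of $N$ arises by deleting nodes of $I$, so it is connected. Hence $O^{p'}(N)/O_p(N)$ is quasisimple or is $\SL_2(3)$ or $\PSL_2(3)$, and it is the normal closure of any of its non-trivial $p$-subgroups. It follows that $O^{p'}(N)=\langle O_p(P)^N\rangle\le G_v$.

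In particular, $v$ is fixed by a Sylow $p$-subgroup of $P$, which is conjugate to $T$ in $P_0$. So $P_0$ is transitive on the $1$-spaces over $\K$ of $C_V(O_p(P_0))$. The stabilizer of $C_V(T)$ is $P_0\cap P_\lambda$.
\end{proof}

\begin{lemma}\label{fundamental}
The set $J$ consists of a single node $j$, and $\lambda=p^s\omega$ for some $s\ge0$ and some fundamental weight $\omega$ belonging to $j$. Moreover $k=q$, unless $S\cong\PSU_4(3)$ and $j=1$.
\end{lemma}

\begin{proof}
A parabolic subgroup whose diagram is contained in $J$ does not supplement $H$, since some node lies outside $I$. Let $j\in J$, and take $P_0$ with diagram $\{j\}$. Its Levi factor has type $\SL_2(q_j)$, where $q_j=9$ in the exceptional case of the statement and $q_j=q$ otherwise. Lemma~\ref{count} gives $q_j=k+\dots+k^{e-1}$. As $q_j$ and $k$ are powers of $p$, we obtain $e=2$ and $k=q_j$. By Steinberg's tensor product theorem, the part of $\lambda$ supported on $j$ is $p^s\omega$.

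Next take $P_0$ with diagram $J$. As these nodes are pairwise non-adjacent, Lemma~\ref{count} gives $(k+1)^{|J|}\equiv1+k\pmod{k^2}$. So $|J|\equiv1\pmod k$. Since $|J|\le3\le k$, we have $|J|=1$.
\end{proof}

\begin{proposition}\label{defining}
Assume Hypothesis~\ref{hyp} with $S$ of Lie type in characteristic $p$. Then either $V$ is the natural module for $G\cong\SL_n(q)$ or $\Sp_{2n}(q)$, or its dual, or one of Theorem~\ref{thmA} (i)--(iv) holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{smallrank} we may apply Lemma~\ref{fundamental}. Field twists do not change the underlying $\GF(p)G$-module, so we may assume that $\lambda$ is fundamental. For linear and symplectic groups, the result now follows from Table~\ref{tab:par}. If $S\cong\PSU_4(3)$ and $j=1$, then $V$ is the natural unitary module. There is an orbit of length divisible by $27$, which is impossible for $\ov H\cong\PSL_3(4)$.

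Suppose that $S$ is $\Omega_{2n+1}(q)$ with $j=n\ge3$, or $\POm_{2n}^+(q)$ with $n\ge5$ and $j\ge n-1$, or $\PSU_{2n}(q)$ with $j=n$. Then $P_1$ does not supplement $H$. The index $|P_1:P_1\cap P_j|$ is respectively
\[\prod_{i=1}^{n-1}(q^i+1),\qquad\prod_{i=1}^{n-2}(q^i+1),\qquad\prod_{i=1}^{n-1}(q^{2i-1}+1).\]
By Lemma~\ref{count}, all its digits in base $q$ equal $1$. If either of the first two products has at least three factors, then it is congruent to $1+q+q^2+2q^3$ modulo $q^4$. If the third has at least two factors, then it exceeds $q^3$ and is congruent to $1+q$ modulo $q^3$. So only two modules remain: the spin module for $\Spin_7(q)$, and the natural module for $\Omega_6^-(q)$, a quotient of $\SU_4(q)$. In the latter case $\ov H$ is the subgroup $N_1$ of $\PSU_4(q)$, which gives (i) with $n=3$.

In all other cases $S$ is orthogonal and, after applying triality if necessary, $V$ is natural. Since $H$ is irreducible, Table~\ref{tab:par} shows that one of (i)--(iv) holds, or else $G$ is $\Spin_7(3)$ or $\Omega_8^+(3)$, $|V|=3^8$ and $\ov H$ is one of
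\[2^6{:}\Alt(7),\quad2^6{:}\Alt(8),\quad\Sym(9),\quad\Sp_6(2),\quad\Omega_8^+(2).\]
Here the orbits of $G$ on $V^\#$ have lengths $2160$, $2160$ and $2240$. The first two groups are excluded because $27$ divides $2160$. For the others, $|H:H^\infty Z(G)|\le2$ and $H^\infty$ has no non-trivial module of dimension at most $4$, so $H^\infty$ is irreducible. Its only irreducible module of dimension $8$ in characteristic $3$ is the reduction of the $E_8$ lattice. The image of a root then lies in an $H$-orbit of length at most $480$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The listed triples are immutable by Lemmas~\ref{sporex}, \ref{weylex} and~\ref{classex}. Conversely, assume Hypothesis~\ref{hyp}. By the classification of the finite simple groups and Proposition~\ref{alt}, $S$ is sporadic or of Lie type, since $\Alt(5)\cong\PSL_2(5)$ and $\Alt(6)\cong\PSL_2(9)$. Now apply Propositions~\ref{spor}, \ref{cross} and~\ref{defining}. On the natural linear and symplectic modules $G$ is transitive on $V^\#$, and hence so is $H$.
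\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have seen that the listed triples are immutable. Suppose that $(G,K,V)$ is immutable and that $K$ is not transitive on $V^\#$. Choose a maximal subgroup $H\ge K$. Then $(G,H,V)$ is in Theorem~\ref{thmA} (i)--(viii), and either $K=H$ or $(H,K,V)$ is immutable. In case (v), the least common multiple of the orbit lengths is $|H|$, so $K=H$. In cases (iv) and (vi)--(viii), $H$ is quasisimple, and Theorem~\ref{thmA} applied to $H$ gives $K=H$. In case (ii), the same argument shows that $K=H$ or that $K$ normalizes $\SU_4(q)$.

It remains to consider a group $K$ which normalizes $\SU_n(q)$ and has the same orbits. Then $K$ is transitive on the isotropic points of the unitary space, and $q^{n-1}$ divides $|K|$ by Table~\ref{tab:orbits}. If $K$ does not contain $\SU_n(q)$, then Proposition~\ref{parfact}(ii) applies. In its three cases $|K|_p$ is at most $3$, $5$ and $9$, whereas $q^{n-1}$ is $9$, $25$ and $27$. Hence $K\ge\SU_n(q)$.
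\end{proof}

\section{The proof of Theorem~\ref{thmB}}\label{sec:B}

We first make the transitive case of Theorem~\ref{thmA} explicit.

\begin{proposition}\label{trans}
Assume Hypothesis~\ref{hyp} with $H$ transitive on $V^\#$. Then $V$ is the natural module or its dual, and one of the following holds, where $b$ is a prime dividing $n$.
\begin{enumerate}
\item $G\cong\SL_n(q)$ with $n\ge4$, and $H$ has type $\Sp_n(q)$, or type $\GL_{n/b}(q^b)$ with $b<n$.
\item $G\cong\Sp_{2n}(q)$ with $n\ge2$, and $H\cong\Sp_{2n/b}(q^b){:}b$.
\item $(G,H)$ is $(\Sp_4(3),2^{1+4}.\Alt(5))$ or $(\Sp_6(3),\SL_2(13))$.
\item $G\cong\SL_2(q)$ with $q\in\{5,7,11\}$, and $|H|=q^2-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{thmA} identifies $G$ and $V$, and $\ov H$ is in Table~\ref{tab:par}. A subgroup of type $\GL_1(q^n)$ with $n$ an odd prime has odd order, so it does not occur. For $\SL_2(q)$, use the fact that $q^2-1$ divides $|H|$.
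\end{proof}

In the next two lemmas $p$ is odd, $G$ is quasisimple, $H$ is maximal, $(G,H,V)$ is immutable, and $V$ has an irreducible submodule $W$ with irreducible quotient $U=V/W$. We may assume that $V$ is faithful. By Lemma~\ref{basic}, each non-trivial composition factor is described by Theorem~\ref{thmA} and Proposition~\ref{trans}.

\begin{lemma}\label{split}
If exactly one of $U$ and $W$ is trivial, then $V\cong U\oplus W$.
\end{lemma}

\begin{proof}
By duality we may assume that $U$ is trivial. For $z\in C_G(W)\le Z(G)$, the map $z-1$ induces a homomorphism $U\to W$, which must be zero. So $W$ is faithful.

Suppose that $H$ has a normal $p'$-subgroup $A\ne1$. As $W|_H$ is irreducible, $C_W(A)=0$. Thus $C_V(A)$ is an $H$-invariant complement to $W$, and it is $G$-invariant by Lemma~\ref{basic}(i). If $H$ has type $\GL_{n/b}(q^b)$, we take for $A$ the scalars of $\GF(q^b)$ of norm $1$. In Theorem~\ref{thmA}(i), we take the squares of the scalars in $\GU_n(q)$. In all other cases except Theorem~\ref{thmA} (iv) and (v), we take $A=\langle-1\rangle$.

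For these last two cases it suffices to find subgroups $D_i$ of a $2$-group $D\le G$ such that $C_W(D_i)=0$ and the groups $N_G(D_i)$ generate $G$. Indeed, $C_V(D)=C_V(D_i)$ is then a $G$-invariant complement to $W$.

For $\Omega_7(q)$, scale the form so that there is an orthonormal basis, and let $s_1,\dots,s_7$ be the corresponding reflections. Let $D$ be generated by the elements $-s_i$, and use the subgroups $\langle-s_i,-s_j\rangle$ with $i\ne j$. They are centralized by the groups $\Omega_5(q)$ of the coordinate $5$-spaces, which generate $G$.

For $\Sp_6(2)$, let $D$ be a Sylow $2$-subgroup, and use $O_2(P_2)$ and $O_2(P_3)$. Each contains at least three transvections. These act on $W$ as the negatives of distinct reflections, so they have no common non-zero fixed vector.
\end{proof}

\begin{lemma}\label{two}
At least one of $U$ and $W$ is trivial.
\end{lemma}

\begin{proof}
Suppose not. The same subgroup $H$ serves for both factors. So $W$ is isomorphic to $U$ or $U^*$, unless $S$ is $\POm_8^+(q)$ or $\Omega_8^+(2)$ and the two factors differ by triality.

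Let $Z_0=C_G(U)\cap C_G(W)$, a central $p$-subgroup. If $1\ne z\in Z_0$, then the Schur multipliers show that $p=3$ and that $S$ is $\PSU_4(3)$, $\Omega_7(3)$ or $\Suz$. Also $\delta=z-1$ induces an isomorphism $U\to W$, so $V$ is free of rank $\dim U$ over $\GF(3)[\delta]$, where $\delta^2=0$. Over this ring $\det z=1+(\dim U)\delta$. As $G$ is perfect, $3$ divides $\dim U$. Hence $Z_0=1$ unless $G/Z_0$ is $\Omega_6^-(3)$ or $2.\Suz$.

In all cases but the last we choose $u\in U$ and $f\in W^*$ and apply Lemma~\ref{fourier}, writing $K=G_u\cap G_f$ and $\theta=\theta_{u,f}$. Duals over $\GF(q)$ and over $\GF(p)$ are identified by the trace. We shall use that $\theta_{u,f_1-f_2}=\theta_{u,f_1}-\theta_{u,f_2}$ on any subgroup fixing $u$, $f_1$ and $f_2$.

\smallskip
\emph{Linear groups.} Let $G\cong\SL_n(q)$ with $n\ge4$. If $W^*\cong U$, choose independent vectors $u$ and $f$ which are perpendicular or lie in one $1$-space over $\GF(q^b)$, according to the type of $H$. Then $K\cong q^{2(n-2)}{:}\SL_{n-2}(q)$ is perfect unless $(n,q)=(4,3)$. In that case the $3$-elements of $H\cap K$ centralize $U/\langle u,f\rangle$, so they lie in $O_3(K)\le K'$. Thus $\theta$ always vanishes on $H\cap K$. So $G=P_2H$, contrary to Table~\ref{tab:par}.

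If $W^*\cong U^*$, choose $u\ne0$ and a $\GF(q)$-linear functional $f\ne0$ with $f(u)=0$. Then $K=O_p(K)L$, where $L\cong\SL_{n-2}(q)$ and $O_p(K)\le K'$. Write $f=f_1-f_2$, where $L$ fixes $f_i$ and $f_i(u)\ne0$. Each group $G_u\cap G_{f_i}\cong\SL_{n-1}(q)$ is perfect, so $\theta$ vanishes on $L$ and hence on $K$. Thus $H$ is transitive on incident point--hyperplane pairs. This is false: $H$ preserves the set of pairs in which the hyperplane is perpendicular to the point, or contains its span over $\GF(q^b)$, according to the type of $H$.

\smallskip
\emph{Symplectic groups.} Let $G\cong\Sp_{2n}(q)$ with $n\ge1$, and let $u,f$ be a hyperbolic pair. Then $K\cong\Sp_{2n-2}(q)$ is trivial or perfect, unless $G\cong\Sp_4(3)$. There the elements of order $3$ in $K$ are transvections. The transitive group $H$ contains no transvection, since otherwise it would contain them all. So in every case $G=KH$.

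Hence $n\ge2$, and $H$ is transitive on the $q^{2n-1}(q^{2n}-1)$ hyperbolic pairs. This excludes Proposition~\ref{trans}(iii), by orders. In Proposition~\ref{trans}(ii), the form over $\GF(q^b)$ takes each of the $q^{b-1}$ values of trace $1$ on hyperbolic pairs, but at most $b$ values on an $H$-orbit. As $q^{b-1}>b$, we have a contradiction.

\smallskip
\emph{Orthogonal groups.} Let $U\cong W$ be the natural orthogonal module, of dimension $m\ge6$ over $\GF(q)$. Choose perpendicular hyperbolic pairs $u,u'$ and $f,f'$, and let $L$ be the subgroup fixing all four vectors. Since $u$ and $f$ are perpendicular, $\theta$ vanishes on $Z_0$. Modulo $Z_0$ we have $K=O_p(K)L$ and $O_p(K)\le K'$, where $L$ is an orthogonal group of dimension $m-4$.

If $m=6$, then $L/Z_0\cong\Omega_2^-(q)$ is a $p'$-group. If $m\ge7$, then $Z_0=1$ and the stabilizers of the hyperbolic pairs $u,u'$ and $u,u'+f$ are perfect, so $\theta=\theta_{u,u'+f}-\theta_{u,u'}=0$ on $L$. In both cases $\theta=0$. Thus $H$ is transitive on totally singular $2$-spaces, contrary to Table~\ref{tab:par}. (For $m=6$, these correspond to the isotropic points for $\PSU_4(q)$.)

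\smallskip
\emph{Spin modules.} Let $U\cong W$ be the spin module for $\Spin_7(q)$, with the unitary structure given by $H$. Choose $u$ non-singular and $f=\xi u$ with $\xi\in\GF(q^2)\setminus\GF(q)$. Then $G_u\cong\G_2(q)$, and $K$ is the stabilizer in $G_u$ of a non-zero vector of $u^\perp$. It contains a subgroup $\SU_3(q)$ of $H$, and so equals this subgroup. Hence $K$ is perfect and $G=KH=H$, which is absurd.

If $S\cong\POm_8^+(q)$ and $U\not\cong W$, choose $u$ and $f$ non-singular. Then $G_u\cong\Spin_7(q)$ acts on $W^*$ as on its spin module, so $K\cong\G_2(q)$ and $G=KH$. However, $(q^2+1)/2$ divides $|G:H|$ and is prime to $|K|$.

\smallskip
\emph{Weyl groups.} In Theorem~\ref{thmA} (v) and (vi) we have $|G:H|=120$, so it suffices to find $K=O^p(K)$ of order not divisible by $120$. In (v), take $u$ with stabilizer $\W^+(A_6)$ and let $f$ be the image of a root of this $A_6$. Then $K\cong\Alt(5)$.

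In (vi) with $U\cong W$, take the images of $2e_8$ and $e_1+e_2+e_3+e_8$ in the usual coordinates for $E_8$. Their stabilizers have type $D_7$, both in the lattice and modulo $p$. So $K=\W^+(D_4A_2)$, which is generated by involutions and has order prime to $5$. In (vi) with $U\not\cong W$, let $u$ and $f$ be images of roots. The stabilizer in $S$ of $\langle u\rangle$ and $\langle f\rangle$ is the intersection $\G_2(2)$ of two non-conjugate subgroups $\Sp_6(2)$. So the composition factors of $K$ are $\PSU_3(3)$ and groups of order $2$, as required.

\smallskip
\emph{Sporadic groups.} If $G\cong2.\M_{12}$, take $u$ in the orbit of length $24$. Then $G_u\cong\M_{11}$ and $|H_u|=55$. For every $f$, the map $\theta$ vanishes on $H\cap K$, so $G_u=KH_u$. Thus all orbits of $G_u$ on $W^*$ have odd length. This is false, as an involution of $G_u$ negates a non-zero vector.

Finally let $S\cong\Suz$, and take $u$ with $G_u/Z_0\cong\PSU_5(2)$. Let $R\le G_u$ have order $11$, and choose $v\in u$ fixed by $R$. The $G_u$-module $W$ has a composition factor $W_1/W_0$ of dimension $10$, on which $R$ has no non-zero fixed vector. Let $X$ be the stabilizer in $G_u$ of the affine space $\mathcal A=(v+W_1)/W_0$. Since $11$ does not divide $|H|$, each vector of $v+W_1$ is fixed by a subgroup of order $11$, and this subgroup lies in $X$. Each such subgroup fixes exactly one point of $\mathcal A$. By Sylow's theorem, $X$ is transitive on $\mathcal A$. Hence $3^{10}$ divides $|G|$, whereas $|G|_3\le3^8$.
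\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Adding a trivial summand does not change the set of vector stabilizers, so the condition is sufficient. Conversely, let $(G,H,V)$ be immutable. To find the structure of $V$, we may replace $H$ by a maximal overgroup.

By Lemmas~\ref{basic} and~\ref{split}, a trivial factor and an adjacent non-trivial factor in a composition series of $V$ can be interchanged. If there were two non-trivial factors, we could therefore make two of them adjacent, contrary to Lemma~\ref{two}. Since $G$ is perfect and does not centralize $V$, there is exactly one. Moving it to the bottom of the series gives a non-trivial irreducible submodule $W$. Moving it to the top gives a complement to $W$ with only trivial composition factors, and the perfect group $G$ centralizes this complement. Thus $V=C_V(G)\oplus W$, and $(G,H,W)$ is immutable by Lemma~\ref{basic}.
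\end{proof}

\end{document}
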